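\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}

\makeatletter
\let\c@equation=\c@thm
\makeatother
\renewcommand{\theequation}{\thethm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\upi}{\underline{\pi}_0}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
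\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\mm}{\mathsf m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}

\title{$G_\infty$-structures on Moore spectra with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stahlhauer proved that $G_\infty$-ring structures on the global Moore spectrum of a countable torsion-free ring $B$ correspond to global power operations on $\bA\otimes B$, where $\bA$ is the Burnside ring functor. We drop countability and allow arbitrary torsion at all odd primes. If $B$ has no $2$-torsion, then power operations on $\bA\otimes B$ come from a $G_\infty$-structure exactly when every product of three $3$-torsion elements is divisible by $3$, and in this case there is a canonical and functorial choice. It follows that the Moore spectrum is a $G_\infty$-ring spectrum if and only if it is homotopy associative and $B$ admits a $\lambda$-ring structure. The statement fails for rings with $2$-torsion.
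\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this paper is to decide, for every commutative ring $B$ without $2$-torsion, which power operations are realized by a $G_\infty$-ring structure on the global Moore spectrum $\bS B$.

Stahlhauer \cite{St} introduced $G_\infty$-ring spectra as the algebras over the derived symmetric algebra monad $\bG$ on the global homotopy category $\GH$ of \cite{Sch}. They are the global counterpart of the $H_\infty$-ring spectra of \cite{BMMS}, and their zeroth homotopy groups form a global power functor. For a Moore spectrum, $\upi(\bS B)=\bA\otimes B$, and global power functors of this form are called left-induced. The main theorem of \cite[Section 3.1]{St} says that $\upi$ is an equivalence from $G_\infty$-Moore spectra to left-induced global power functors, provided that all rings are \emph{countable and torsion-free}.

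There is related non-equivariant work. Singer \cite{Si} studied $H_\infty$-structures on Moore spectra by means of representation rings. An unpublished theorem of Krause, reported in \cite[Section 2]{CNY}, identifies $H_\infty$-structures on the Moore spectrum of a torsion-free ring with $\delta$-structures on its $p$-completions. For arbitrary rings, Carmeli, Nikolaus and Yuan \cite[Proposition 2.41]{CNY} show that such $\delta$-structures are necessary for an $E_\infty$-structure, and Szafarczyk \cite{Sz} develops this obstruction further. We are not aware of an earlier general existence theorem for $H_\infty$- or $G_\infty$-structures in the presence of torsion.

Some rings with torsion, such as $\bZ/n$, carry no power operations at all. Many others do, for instance the $K$-theory rings of lens spaces. For these, one cannot argue that all obstruction groups vanish, however large the prime: $\bG^m(\bS/p)$ has cells up to dimension $m$, and the equivariant stable stems contain $p$-torsion already in degree one.

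\paragraph{Results}
We write $B[n]$ for the ideal of elements killed by $n$. Our main result is the following.

\begin{thm*}[Theorem \ref{thm:main}]
Let $B$ be a commutative ring with $B[2]=0$. A global power functor structure on $\bA\otimes B$ is induced by a $G_\infty$-ring structure on $\bS B$ if and only if $B[3]^3\subseteq 3B$. In this case it is induced by exactly one split $G_\infty$-structure, and
\[
\upi\colon \left\{\begin{array}{c}\text{split $G_\infty$-Moore spectra}\\ \text{with } B[2]=0\end{array}\right\}\longrightarrow
\left\{\begin{array}{c}\text{left-induced global power functors}\\ \text{with } B[2]=0 \text{ and } B[3]^3\subseteq 3B\end{array}\right\}
\]
is an equivalence of categories. If $B$ is torsion-free, then every $G_\infty$-structure on $\bS B$ is split.
\end{thm*}

Being split is a condition on the geometric fixed points of the norm maps, see Definition \ref{def:split}. By the last sentence, the theorem contains that of Stahlhauer and extends it to torsion-free rings of any cardinality. The condition at $3$ says precisely that $\bS B$ is homotopy associative. Thus at odd primes Toda's associator is the only obstruction of topological origin. The remaining algebraic question also has a classical answer.

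\begin{thm*}[Theorem \ref{thm:lambda}]
Let $B$ be a commutative ring with $B[2]=0$. Then $\bS B$ has a $G_\infty$-structure inducing the ring structure of $B$ if and only if $B$ admits a $\lambda$-ring structure and $B[3]^3\subseteq 3B$.
\end{thm*}

None of the restrictions can simply be omitted. There are left-induced global power functors that violate the condition at $3$. There are others with $2$-torsion and no $3$-torsion whose Moore spectrum has no multiplication at all (Example \ref{ex:nonrealizable}). At every odd prime there are non-split $G_\infty$-structures, so that $\upi$ is not an equivalence on all $G_\infty$-Moore spectra with torsion (Example \ref{ex:exotic}). We do not obtain a criterion for rings with $2$-torsion, and we make no claim about ultra-commutative refinements.

The proof presents a $p$-local $G_\infty$-structure by generators and relations, each of which is small enough to be analysed. For $p$-groups, the generators are the product and the $p$-th power, and the relations are those of Cartan and Adem, as in the classical theory of power operations. The other finite groups contribute geometric fixed points of norm maps. These are the Frobenius lifts of Yuan \cite{Yu} and the geometric norms of Balderrama, Davies and Linskens \cite{BDL}, who used them to classify rational ultra-commutative ring spectra.

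\paragraph{Structure}
Section \ref{sec:norms} rewrites $G_\infty$-structures on Moore spectra in terms of finite groups and treats the primes at which there is no torsion. Section \ref{sec:odd} constructs the generators at an odd prime and proves the relations. Section \ref{sec:main} assembles them, makes the comparison with $\lambda$-rings and gives the examples. The appendix contains a lemma on filtered colimits, which takes the place of all countability assumptions.

\section{Norm systems on Moore spectra}\label{sec:norms}

We translate the problem into equivariant stable homotopy theory for finite groups and reduce it to one prime at a time. Rings are commutative, and groups are finite unless stated otherwise. We write $[Z,Y]^G$ for morphisms in the genuine $G$-equivariant stable homotopy category. A non-equivariant spectrum is regarded as a $G$-spectrum by inflation. This is also the underlying $G$-spectrum of the left induced global spectrum.

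\subsubsection*{Indexed smash products}

Let $J$ be a finite $G$-set. An equivariant family of $G_j$-spectra $Z_j$ has an indexed smash product $\bigwedge_{j\in J}Z_j$. For a constant family we write $N^JX$, and $N^mX$ is the $\Sigma_m$-spectrum $X^{\wedge m}$. We use the following standard properties, see \cite[Appendices A and B]{HHR}, \cite[Section 9]{BH}, \cite{Yu} and, for the comparison of models, \cite{LLP}.
\begin{enumerate}[(N1)]
\item Indexed smash products commute with restriction along homomorphisms and with filtered homotopy colimits, and they can be iterated along maps of $G$-sets. They preserve connective spectra, and on these they preserve $\upi$-isomorphisms.
\item We have $N^I(X\vee X')\simeq\bigvee_{S\subseteq I}N^{I\setminus S}X\wedge N^SX'$. For a cofibre sequence $X\to X''\to X'$, the spectrum $N^IX''$ has a filtration whose $n$-th quotient is the part of this wedge with $|S|=n$.
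\item For a normal subgroup $K$ of $G$, there is a natural equivalence of $G/K$-spectra
\[\Phi^K\bigwedge_{j\in J}Z_j\simeq\bigwedge_{[j]\in J/K}\Phi^{K_j}Z_j.\]
Moreover $\Phi^Kf^*\simeq\bar f^*\Phi^{f(K)}$ for a surjective homomorphism $f$, and $\Phi^K$ commutes with restriction to subgroups containing $K$.
\end{enumerate}
By (N1), all these constructions descend to Mackey functors. Let $\rho_n$ be the permutation representation of $\Sigma_n$. By (N2), $N^m(\bS/k)$ has a filtration with quotients
\begin{equation}\label{eq:quotients}
Z_n=(\Sigma_m)_+\wedge_{\Sigma_{m-n}\times\Sigma_n}S^{\rho_n},\qquad 0\le n\le m.
\end{equation}
They do not depend on $k$. We shall exploit the case $k=1$, where the total spectrum is contractible.

We give $X=\bS B$ a CW structure with cells of dimension $0$ and $1$. Its finite subcomplexes $X_\alpha$ are Moore spectra. After localization at $p$ they are finite wedges of the \emph{cyclic} Moore spectra $\bS$ and $\bS/p^r$.

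\subsubsection*{Norm systems}

\begin{definition}\label{def:normsystem}
A \emph{norm system} on a spectrum $X$ consists of classes $\mu_{G,I}\in[N^IX,X]^G$, for all finite groups $G$ and finite $G$-sets $I$, with the following properties.
\begin{enumerate}[\itshape i)]
\item They are compatible with restriction along homomorphisms and with isomorphisms of $G$-sets.
\item If $I$ is a point, then $\mu_{G,I}=\id$.
\item For every $G$-map $I\to J$ with fibres $I_j$, we have $\mu_{G,I}=\mu_{G,J}\circ\bigwedge_{j\in J}\mu_{G_j,I_j}$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:normsystems}
Let $X$ be a Moore spectrum. Then $\GH(\bG^mX,Y)\cong[N^mX,Y]^{\Sigma_m}$, naturally in $X$ and in the global spectrum $Y$. Under this bijection, $G_\infty$-structures on $X$ correspond to norm systems, and $G_\infty$-morphisms correspond to maps that commute with all $\mu_{G,I}$.
\end{prop}
\begin{proof}
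We represent $X$ by the free orthogonal spectrum $F_{\bR}A$ on a two-dimensional Moore complex $A$. It is positively cofibrant, and $\bP^mX=F_{\Sigma_m,\bR^m}A^{\wedge m}$. Let $V\ne0$ be a faithful $G$-representation, $A'$ a cofibrant based $G$-space and $Y$ a positive global $\Omega$-spectrum. The model structure of \cite[Proposition 4.3.33]{Sch} gives
\[\GH(F_{G,V}A',Y)\cong[A',Y(V)]^G\cong[F_VA',Y]^G.\]
This proves the first claim. So a morphism $\zeta\colon\bG X\to X$ amounts to a family $\mu_{G,I}$ satisfying \emph{i)}, and the unit axiom is \emph{ii)}.

A positively cofibrant model of $\bG X$ is $F_\bR S^1\vee\bigvee_{k\ge1}\bP^kX$. Hence the wedge summands of $\bG\bG X$ are indexed by the isomorphism classes of maps of finite sets $I\to J$. If $G$ is the automorphism group of such a map and $a$ is the number of its empty fibres, then the summand is $F_{G,\bR^a\oplus\bR^I}(S^a\wedge A^{\wedge I})$. Morphisms from it to $X$ form the group $[N^IX,X]^G$. The monad multiplication is the projection to $\Sigma_I$-orbits, and $\bG\zeta$ is induced on orbits by $\bigwedge_j\mu_{G_j,I_j}$. So associativity is \emph{iii)} for these universal maps $I\to J$, and every map of $G$-sets is a restriction of one of them.
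\end{proof}

If a normal subgroup $K$ of $H$ acts transitively on an $H$-set $O$, then $\Phi^K\mu_{H,O}$ is an $H/K$-equivariant self-map of $X$. Following \cite{BDL}, we call it a \emph{geometric norm}. Applying \emph{iii)} to $I\to I/K$ and using (N3) gives
\begin{equation}\label{eq:factor}
\Phi^K\mu_{H,I}=\mu_{H/K,I/K}\circ\bigwedge_{O\in I/K}\Phi^K\mu_{H_O,O}
\end{equation}
for every $H$-set $I$. Similarly, let $\psi=\Phi^K\mu_{H,O}$ be a geometric norm and $S$ a $G$-set. The two projections of the $(H\times G)$-set $O\times S$ give an equality of $(H/K\times G)$-maps
\begin{equation}\label{eq:commute}
\psi\circ\mu_{G,S}=\mu_{G,S}\circ N^S\psi.
\end{equation}

\begin{construction}
Let $R=\bA\otimes B$ be a left-induced global power functor and $X=\bS B$. By \cite[Theorem 5.4.14]{Sch}, $R$ has an ultra-commutative Eilenberg--Mac Lane spectrum $HR$. Let $q\colon X\to HR$ be the truncation map. The composites $N^IX\to N^IHR\to HR$ induce morphisms of $G$-Mackey functors
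\[u_{G,I}\colon\upi(N^IX)\to\upi(X).\]
These satisfy the axioms of a norm system, and hence \eqref{eq:factor} and \eqref{eq:commute}, at the level of Mackey functors. We say that a norm system $\mu$ \emph{lifts $u$} if $\upi(\mu_{G,I})=u_{G,I}$ for all $G$ and $I$.

This is the case if and only if the corresponding $G_\infty$-structure induces $R$. Indeed, if $\mu$ lifts $u$, then $q$ is a $G_\infty$-morphism, so it preserves the power operations for all compact Lie groups. Conversely, by (N2) the Mackey functor $\upi(N^IX)$ is generated by products of norms of elements of $B$, and on these both maps are given by the power operations. For the same reason, morphisms of left-induced global power functors commute with the $u_{G,I}$.
\end{construction}

\subsubsection*{Localization at a prime}

Let $T=\tau_{\ge1}\bS_G$. Its homotopy Mackey functors are finite by the tom Dieck splitting. Since Burnside rings are free abelian, $T\wedge Y=\tau_{\ge1}Y$ for every Moore spectrum $Y$. For connective $Z$ we obtain an exact sequence
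\begin{equation}\label{eq:lifting}
0\to[Z,T\wedge Y]^G\to[Z,Y]^G\to\Hom(\upi Z,\upi Y)\to[Z,\Sigma T\wedge Y]^G.
\end{equation}

\begin{lemma}\label{lem:local}
Let $Z$ be connective and $Y$ a Moore spectrum. The maps $Z\to Y$ with a given effect on $\upi$ correspond bijectively to the families, indexed by all primes, of maps $Z\to Y_{(p)}$ with the localized effect. In particular, norm systems on $X$ that lift $u$ correspond to families of norm systems on the $X_{(p)}$ that lift $u_{(p)}$.
\end{lemma}
\begin{proof}
Each homotopy Mackey functor of $T\wedge Y$ has finite exponent, so $T\wedge Y\simeq\prod_pT\wedge Y_{(p)}$. Now use \eqref{eq:lifting}. For the last sentence, note that $N^I(X_{(p)})\simeq(N^IX)_{(p)}$, as one sees on geometric fixed points.
\end{proof}

\begin{prop}\label{prop:torsionfree}
Suppose that $B$ has no $p$-torsion, and let $Y$ be a $p$-local Moore spectrum. Then $[N^I\bS B,Y]^G\to\Hom(\upi N^I\bS B,\upi Y)$ is bijective. In particular, $u_{(p)}$ lifts to a unique norm system on $(\bS B)_{(p)}$.
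\end{prop}
\begin{proof}
We work $p$-locally and put $X=\bS B$. A map $\bS/p^r\to X$ is trivial on the bottom cell, so it factors through an element of $\pi_1X=B\otimes\pi_1\bS$. Every such element factors through $\eta\colon S^1\to S^0$. Hence every inclusion $X_\alpha\to X$ factors through a finite wedge $X'$ of copies of $\bS$. By (N2), $N^IX'$ is a wedge of orbits, so $[N^IX',\Sigma^jT\wedge Y]^G=0$ for $j=0,1$. By Lemma \ref{lem:limit}, the same holds for $N^IX$. The claim follows from \eqref{eq:lifting}.
\end{proof}

These two statements already remove the countability hypothesis from Stahlhauer's theorem. We turn to the primes at which $B$ has torsion.

\section{Power operations at an odd prime}\label{sec:odd}

In this section $p$ is odd and all spectra and groups are localized at $p$. We construct the product and the $p$-th power on a Moore spectrum and verify their relations. The letters $X=\bS B$ and $Y=\bS C$ denote Moore spectra. We write $\rho=\rho_p=1+\bar\rho$, and $D_m$ denotes the non-equivariant extended power.

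The first two positive stems are $\bZ/p$ in degree $2p-3$, generated by $\alpha_1$, and $\bZ/p$ in degree $4p-5$. Hence
\begin{equation}\label{eq:stems}
\pi_nY=0\quad\text{for }0<n<2p-3\text{ and for }n=2p-1,\,2p.
\end{equation}
In particular $\pi_1Y=\pi_2Y=0$.

\subsection{The product}

\begin{prop}\label{prop:product}
Maps $X\to Y$ and $X\wedge X'\to Y$ between Moore spectra correspond bijectively to their effects on $\pi_0$. Hence a ring structure on $B$ is induced by a unique map $\mm\colon X\wedge X\to X$, which is commutative and unital. It is associative if $p\ge5$. For $p=3$, it is associative if and only if $B[3]^3\subseteq3B$.
\end{prop}
\begin{proof}
The underlying spectrum of $T\wedge Y$ is $(2p-4)$-connected. By \eqref{eq:lifting} and counting dimensions, this proves everything except the last sentence.

Let $p=3$. By Lemma \ref{lem:limit}, it suffices to test the associator on smash products of three cyclic Moore spectra mapping to $X$. If one of them is $\bS$, the smash product has dimension at most two and the associator vanishes. So consider $W=\bS/3^{r_1}\wedge\bS/3^{r_2}\wedge\bS/3^{r_3}$. Here $[W,T\wedge Y]=H^3(W;\pi_3Y)=C/3$. The canonical pairings give two maps $W\to\bS/3^{\min r_i}$, which differ by an element $c(r_1,r_2,r_3)\in\bZ/3$. Toda showed that $\bS/3$ is not homotopy associative \cite{To,Ok}, which means that $c(1,1,1)\neq0$. The reduction $\bS/3^r\to\bS/3$ has degree $3^{r-1}$ on the top cell and is compatible with the pairings. So $c(r_1,r_2,r_3)=0$ if some $r_i>1$. By uniqueness of pairings, the associator of $X$ on elements $x_i\in B[3^{r_i}]$ is $c(r_1,r_2,r_3)\,x_1x_2x_3\in B/3$.
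\end{proof}

\subsection{The \texorpdfstring{$p$}{p}-th power and the Cartan relation}

Let $e\in\bA(G)$ be the idempotent of Dress \cite{Dr} whose mark is $1$ at the $p$-subgroups and $0$ at all other subgroups. We put
\[\{Z,W\}^G=e\cdot[Z,W]^G.\]
Since $e$ is a transfer from a Sylow subgroup, restriction to a subgroup of index prime to $p$ is naturally split injective on these groups, and its image consists of the stable elements. We have $\{G_+\wedge_HZ,W\}^G=\{Z,W\}^H$. If $Q$ is a $p$-group and $|H|$ is prime to $p$, then $\{Z,W\}^{Q\times H}$ is the group of $H$-invariants in $[Z,W]^Q$. We often use the following consequence, which we call the \emph{sign argument}: if $Z$ is a representation sphere of $H$ on which some element reverses the orientation, then $\{\Sigma^jZ,W\}^{Q\times H}=0$ for all $j$ and for $W=Y$ or $W=T\wedge Y$.

\begin{lemma}\label{lem:spheres}
\begin{enumerate}[i)]
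\item For an elementary abelian $p$-group $Q$, inversion acts by $-1$ on $\pi_1^QY$.
\item We have $\{S^n,Y\}^{\Sigma_p}=0$ for $n=1,2$.
\item For a $p$-group $Q$ and $W=Y$ or $W=T\wedge Y$, the inclusion $a\colon S^0\to S^{\bar\rho}$ induces an isomorphism from $\{S^{n+\bar\rho},W\}^{Q\times\Sigma_p}$ to the kernel of $\res\colon\{S^n,W\}^{Q\times\Sigma_p}\to\pi_n^QW$.
\item We have $\{S^\rho,Y\}^{\Sigma_p}=\{S^{1+\rho},Y\}^{\Sigma_p}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the tom Dieck splitting and \eqref{eq:stems}, $\pi_1^QY=\bigoplus_{Q'\le Q}(Q/Q')\otimes C$. This gives \emph{i)}. Likewise $\{S^n,Y\}^{\Sigma_p}=\pi_nY\oplus\pi_n(B\Sigma_{p+}\wedge Y)$, and $\Sigma^\infty B\Sigma_p$ is $(2p-4)$-connected. This gives \emph{ii)}.

For \emph{iii)}, use the cofibre sequence $S(\bar\rho)_+\to S^0\to S^{\bar\rho}$. The sphere $S(\bar\rho)$ is the boundary of a simplex with $p$ vertices. The stabilizers of its faces have order prime to $p$, and by the sign argument only the vertices contribute. So $\{\Sigma^nS(\bar\rho)_+,W\}^{Q\times\Sigma_p}\cong\pi_n^QW$. The restriction maps are surjective by inflation, so the long exact sequence gives \emph{iii)}. Part \emph{iv)} follows from \emph{ii)} and \emph{iii)}.
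\end{proof}

\begin{prop}\label{prop:power}
Let $v\in\{N^pX,H\upi Y\}^{\Sigma_p}$, and let $h\colon X^{\wedge p}\to Y$ be a $\Sigma_p$-invariant non-equivariant homotopy class that agrees with $v$ on $\pi_0$. Then exactly one $f\in\{N^pX,Y\}^{\Sigma_p}$ lifts $v$ and has underlying map $h$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:limit} we may assume that $X$ is a finite wedge of cyclic Moore spectra $M_i$. Then $N^pX$ is the wedge of the $N^pM_i$ and of summands induced from proper Young subgroups. These subgroups have order prime to $p$, so on the induced summands $h$ defines the unique solution. It remains to treat a cyclic $X=M$, and the case $M=\bS$ is clear.

For $M=\bS/p^r$, we claim that $\{\Sigma^jN^pM,T\wedge Y\}^{\Sigma_p}=0$ for $j=0,-1$. Consider the quotients \eqref{eq:quotients}. Those with $2\le n\le p-1$ contribute nothing by the sign argument. For $Z_0=S^0$ we use connectivity, for $Z_1$ we use \eqref{eq:stems}, and for $Z_p=S^{1+\bar\rho}$ we use parts \emph{ii)} and \emph{iii)} of Lemma \ref{lem:spheres}. So by \eqref{eq:lifting}, $v$ has a unique lift $f$.

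The difference between $h$ and the underlying map of $f$ lies in $\{M^{\wedge p},T\wedge Y\}^{\Sigma_{p-1}}$. By the sign argument, only cells of dimension at most two contribute to this group. So it vanishes.
\end{proof}

\begin{construction}\label{con:xi}
For the rest of this section, $\bA\otimes B$ is a global power functor and $\mm$ is associative. Let $\mm_k$ be the $k$-fold product. We define the \emph{$p$-th power} $\xi\in\{N^pX,X\}^{\Sigma_p}$ as the unique lift of $e\cdot u_{\Sigma_p,\{1,\dots,p\}}$ with underlying map $\mm_p$.
\end{construction}

\begin{prop}[Cartan relation]\label{prop:cartan}
We have $\xi\circ N^p\mm=\mm\circ(\xi\wedge\xi)$ in $\{N^p(X\wedge X),X\}^{\Sigma_p}$.
\end{prop}
\begin{proof}
The difference is zero on $\upi$ and non-equivariantly. By Lemma \ref{lem:limit} it suffices to restrict it to $N^p(X_\alpha\wedge X_\alpha)$. As $p$ is odd, $X_\alpha\wedge X_\alpha$ is a wedge of cyclic Moore spectra and of spectra $\Sigma\bS/p^r$. The difference vanishes on the summands induced from proper Young subgroups, and by Proposition \ref{prop:power} also on $N^p$ of the cyclic summands.

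We finish by showing that $\{N^p(\Sigma\bS/k),X\}^{\Sigma_p}=0$ for all $k\geq1$. Filter by (N2). After the sign argument, the quotients that remain are $S^\rho$, an induced sphere of dimension $2p-1$, and $S^{2\rho}$. The first two contribute nothing, and neither do their suspensions, by Lemma \ref{lem:spheres} \emph{iv)} and \eqref{eq:stems}. For $k=1$ the total spectrum is contractible, so $S^{2\rho}$ is the suspension of the previous filtration stage. Hence $\{S^{2\rho},X\}^{\Sigma_p}=0$ as well.
\end{proof}

\subsection{The Adem relation}

Let $V=C_p\times C_p$ act on itself by translation. A subgroup $\ell$ of order $p$ gives an iterated power
\[\omega_\ell=\xi\circ\bigwedge_{V/\ell}\xi\ \in[N^VX,X]^V.\]
We show that it does not depend on $\ell$ by the classical method of comparing $\Sigma_p\wr\Sigma_p$ with $\Sigma_{p^2}$. The next lemma allows us to make most of this comparison in homology.

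\begin{lemma}\label{lem:segal}
If $Z$ is a finite $G$-spectrum with $H_*(Z_{hG};\bF_p)=0$, then $\{\Sigma^jZ,Y\}^G=0$ for all $j$.
\end{lemma}
\begin{proof}
The group in question is $\pi_j(D\wedge Y)$, where $D=e\cdot F(Z,\bS)^G$ has finitely generated homotopy groups over $\bZ_{(p)}$. Apply the Segal conjecture \cite{Ca} to the $p$-subgroups of $G$ and pass to stable elements. This gives $\pi_j(D/p)\cong[\Sigma^jZ_{hG},\bS/p]=0$. Hence $D=0$.
\end{proof}

\begin{prop}[Adem relation]\label{prop:adem}
The class $\omega_\ell$ is independent of $\ell$.
\end{prop}
\begin{proof}
\emph{Step 1: Reduction to a cyclic source.} The restriction of $\omega_\ell$ to a subgroup $V'$ of order $p$ is the product of $p$ copies of $\xi$, one for each $V'$-orbit. For $V'=\ell$ this holds because $\xi$ has underlying map $\mm_p$, and for $V'\ne\ell$ it is the Cartan relation. So the $\omega_\ell$ agree on all proper subgroups. By Lemma \ref{lem:limit} and (N2), it remains to compare them on $N^VM$ for a map $M\to X$ with $M$ cyclic.

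Put $G=\Sigma_{p^2}$ and $G'=\Sigma_p\wr\Sigma_p$. Every $\omega_\ell$ is a restriction of $\omega=e\cdot(\xi\circ N^p\xi)\in\{N^{p^2}X,X\}^{G'}$, so it suffices to show that on $N^{p^2}M$ the class $\omega$ extends to $G$. The index of $G'$ in $G$ is prime to $p$. Hence
\[\cK(Z)=\operatorname{coker}\big(\res\colon\{Z,X\}^G\to\{Z,X\}^{G'}\big)\]
is a cohomological functor of the $G$-spectrum $Z$. The class of $\omega$ vanishes in $\cK$ of the bottom cell $S^0$, since the $u_{G,I}$ form a norm system. This settles $M=\bS$. For $M=\bS/p^r$, it suffices to show that $\cK(Z_n)=0$ for the quotients \eqref{eq:quotients} with $m=p^2$ and $n>0$.

\emph{Step 2: For $0<n<p^2$ and $j=0,1$, we have $\cK(\Sigma^jZ_n)=0$.} Let $U=S^0\vee S^1$, so that $N^{p^2}U=\bigvee_nZ_n$. On homotopy orbits, the maps $G_+\wedge_{G'}Z_n\to Z_n$ add up to $D_pD_pU\to D_{p^2}U$. By \cite[Chapter IX]{BMMS}, the mod $p$ homology of $\bigvee_mD_mU$ is the free graded commutative algebra on the admissible Dyer--Lashof operations applied to classes $x$ and $y$ of degrees $0$ and $1$. The index $n$ is the weight in $y$. Let $\mathcal B$ be the set of generators of total weight $p$. The generators of total weight $p^2$ have $n=0$ or $n=p^2$.

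The homology of $D_pU$ has the basis $\{x^p,x^{p-1}y\}\cup\mathcal B$. The homology of $D_pD_pU$ has a basis that consists of the monomials of length $p$ in these classes and of single operations applied to them. For $0<n<p^2$, the monomials map bijectively to the monomial basis of $H_*D_{p^2}U$. The operations on $x^p$ and on elements of $\mathcal B$ have $n=0$ or $n=p^2$. The operations on $x^{p-1}y$ have $n=p$, and they span the homology of the summand $D_p(D_{p-1}S^0\wedge S^1)$.

By Lemma \ref{lem:segal}, $\cK(\Sigma^jZ_n)=0$ for $n\neq p$. For $n=p$, write $Z_p=Z'\vee Z''$ as a $G'$-spectrum, where $Z''=G'_+\wedge_{\Sigma_{p-1}\wr\Sigma_p}S^\rho$ is indexed by the subsets that meet every block once. Then $G_+\wedge_{G'}Z'\to Z_p$ is an isomorphism on the homology of homotopy orbits. Therefore
\[\cK(\Sigma^jZ_p)\cong\{S^{j+\rho},X\}^{\Sigma_{p-1}\wr\Sigma_p}\subseteq\{S^{j+\rho},X\}^{\Sigma_p},\]
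and the last group vanishes by Lemma \ref{lem:spheres} \emph{iv)}.

\emph{Step 3: We have $\cK(S^1)=0$.} We have to show that every $z\in\{S^1,X\}^{G'}$ is stable under $G$. It is enough that $z$ restricts to zero on every $p$-subgroup $Q\le G'$ which preserves a second partition into $p$ blocks of size $p$. By Lemma \ref{lem:spheres} \emph{i)}, this follows if $Q$ is elementary abelian and is inverted by an element of $G'$. There are three cases.
\begin{itemize}
\item If $Q$ is transitive, a point stabilizer is the intersection of two distinct subgroups of index $p$. It is therefore normal, and so trivial. Thus $Q\cong V$ acts regularly, and the inversion of $Q$ is a permutation that preserves the blocks.
\item If $Q$ fixes every block, it lies in a product of $p$ copies of $C_p$, and we invert in each block.
\item Otherwise $Q$ is intransitive and permutes the blocks transitively. Then every orbit meets every block once. So $Q$ is conjugate in $G'$ to the group $C_p$ that rotates the blocks, and this is inverted in $\Sigma_p\le G'$.
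\end{itemize}

\emph{Step 4: The top quotient.} Since $N^{p^2}(\bS/1)$ is contractible, $Z_{p^2}$ has a filtration with quotients $\Sigma Z_n$ for $0\le n<p^2$. By Steps 2 and 3, $\cK(Z_{p^2})=0$.
\end{proof}

\subsection{Constant endomorphisms}

Let $Q$ be a $p$-group. We call a class in $[X,X]^Q$ \emph{constant} if it lies in the image of $\bA(Q)\otimes[X,X]$. Since $[X,X]=\End(B)$ and $\bA(Q)$ is free of finite rank, every endomorphism of the $Q$-Mackey functor $\bA\otimes B$ is induced by exactly one constant map. Constant maps are closed under composition, restriction along homomorphisms and geometric fixed points. We show that they satisfy \eqref{eq:commute} as soon as they do so on $\upi$.

\begin{lemma}\label{lem:annihilate}
Let $\beta\in\{S^0,\bS\}^{Q\times\Sigma_p}$ restrict to zero on $Q$, and let $f\in\{N^pX,Y\}^{\Sigma_p}$ satisfy $\Phi^{C_p}f=0$. Then $\beta\cdot f=0$ in $\{N^pX,Y\}^{Q\times\Sigma_p}$.
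\end{lemma}
\begin{proof}
The product vanishes on summands induced from proper Young subgroups. So by Lemma \ref{lem:limit} we may assume that $X=M$ is cyclic. By Lemma \ref{lem:spheres} \emph{iii)}, $\beta=\tilde\beta\circ a$ for a class $\tilde\beta\colon S^{\bar\rho}\to\bS$. The restriction of $\tilde\beta$ to $Q$ is invariant under a transposition, which acts by $-1$. So this restriction is zero, and $\tilde\beta$ annihilates transfers from $Q$. As $\beta\cdot f=(\tilde\beta\wedge Y)\circ(a\wedge f)$, it suffices to show that $a\wedge f\in\{N^pM,S^{\bar\rho}\wedge Y\}^{\Sigma_p}$ is a transfer from the trivial group.

Since $\Phi^{C_p}(a\wedge f)=0$, this class lifts to
\[[N^pM,E\Sigma_{p+}\wedge S^{\bar\rho}\wedge Y]^{\Sigma_p}\cong\pi_1\big(D_p(\Sigma M^\vee)\wedge Y\big).\]
Here $M^\vee$ is the dual of $M$, and we used the Adams isomorphism. The transfer corresponds to the projection $(\Sigma M^\vee)^{\wedge p}\to D_p(\Sigma M^\vee)$. For $M=\bS$ the group is zero, because $D_pS^1$ is $(2p-3)$-connected. For $M=\bS/p^r$ we have $\Sigma M^\vee\simeq M$. Smashing $p-1$ copies of the bottom cell with $M$ gives a map $M\to M^{\wedge p}\to D_pM$, whose cofibre has no homology below degree $2p-3\ge3$. So the projection is surjective on $\pi_1(-\wedge Y)$.
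\end{proof}

\begin{prop}\label{prop:constant}
Let $\psi\in[X,X]^Q$ be constant. Suppose that the equations
\[\psi\circ\mm=\mm\circ(\psi\wedge\psi)\qquad\text{and}\qquad\psi\circ\xi=\xi\circ N^p\psi\]
hold on $\upi$, for the groups $Q$ and $Q\times C_p$ respectively. Then they hold in $[X\wedge X,X]^Q$ and in $\{N^pX,X\}^{Q\times\Sigma_p}$.
\end{prop}
\begin{proof}
Both sides of the first equation come from $\bA(Q)\otimes\Hom(B\otimes B,B)$, so they agree. Hence the difference $\Delta$ of the two sides of the second equation restricts to zero on $Q$.

Put $\cF=\{N^pX,X\}^{\Sigma_p}$, and let $\Lambda=\{S^0,\bS\}^{Q\times\Sigma_p}$, the ring of $\bF_p^\times$-invariants in $\bA(Q\times C_p)$. We first show that $\Delta\in\Lambda\cdot\cF$. Write $\psi=\sum_i[Q/Q_i]\cdot g_i$ with $g_i\in[X,X]$, where $Q_i$ runs through the conjugacy classes of subgroups. Clearly $\psi\circ\xi\in\Lambda\cdot\cF$. By (N2), $\xi\circ N^p\psi$ is the sum of the terms $[(Q/Q_i)^p]\cdot(\xi\circ N^pg_i)$ and of transfers from groups $Q\times H$, with $H$ a proper Young subgroup. On $\{-,-\}^{Q\times H}$ we have $\tr_Q^{Q\times H}\res_Q^{Q\times H}=|H|$, which is a unit. So the latter terms are sums of classes $\alpha\cdot\tr_1^{\Sigma_p}(h)$ with $\alpha\in\bA(Q)$ and $h\in[X^{\wedge p},X]$. These lie in $\Lambda\cdot\cF$ too.

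The orbit sums of transitive $(Q\times C_p)$-sets form a basis of $\Lambda$. It consists of the $[Q/Q_i]$, the $[Q/Q_i]\cdot[C_p]$, and elements $\gamma_j$ that come from subgroups which are not products. We replace $\gamma_j$ by $\beta_j=\gamma_j-\res_Q\gamma_j$, where the second term is inflated. The result is again a basis of $\Lambda$, and it is part of a basis of $\bA(Q\times C_p)$. Since $[C_p]\cdot\cF\subseteq\cF$, we can write
\[\Delta=\sum_i[Q/Q_i]\cdot f_i+\sum_j\beta_j\cdot f'_j\qquad\text{with } f_i,f'_j\in\cF.\]
We evaluate this on the norm $N^pb$ of an element $b\in B$. As $\beta_j\cdot[C_p]=0$, we obtain
\[0=\sum_i[Q/Q_i]\cdot f_i(N^pb)+\sum_j\beta_j\otimes(\Phi^{C_p}f'_j)(b)\quad\text{in }\bA(Q\times C_p)\otimes B.\]
Comparing coefficients gives $f_i(N^pb)=0$ and $(\Phi^{C_p}f'_j)(b)=0$ for all $b$. So $\Phi^{C_p}f'_j=0$ by Proposition \ref{prop:product}, and $\beta_j\cdot f'_j=0$ by Lemma \ref{lem:annihilate}.

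Thus $\Delta=\sum_i[Q/Q_i]\cdot f_i$. By the tom Dieck splitting, $\bA(Q)\otimes[X^{\wedge p},X]\to[X^{\wedge p},X]^Q$ is injective. Since $\res_Q\Delta=0$, every $f_i$ is non-equivariantly trivial. It also vanishes on all $N^pb$, hence on $\upi$. So $f_i=0$ by Proposition \ref{prop:power}.
\end{proof}

\section{\texorpdfstring{$G_\infty$}{G-infinity}-Moore spectra and \texorpdfstring{$\lambda$}{lambda}-rings}\label{sec:main}

We now assemble the operations of Section \ref{sec:odd} into a norm system, first for $p$-groups and then for all finite groups. After that we determine which rings carry global power operations, and we show by examples that the hypotheses are needed.

\subsection{Realizing left-induced global power functors}

\begin{definition}\label{def:split}
A $G_\infty$-structure on a Moore spectrum is \emph{split} if the following holds for every odd prime $p$: the $p$-localization of each geometric norm $\Phi^K\mu_{H,O}$ for which $H/K$ is a $p$-group is constant.
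\end{definition}

Until Theorem \ref{thm:main}, we work $p$-locally at an odd prime, under the assumptions of Construction \ref{con:xi}.

\begin{prop}\label{prop:pgroups}
There is a unique family $\nu_{P,J}\in[N^JX,X]^P$, for $p$-groups $P$, that satisfies the axioms of a norm system, gives $\mm$ on two fixed points and gives $\xi$ on the $C_p$-set $C_p$. It lifts $u$, and its geometric norms are constant.
\end{prop}
\begin{proof}
If $J$ is transitive with $p$ elements, we restrict $\xi$ along $P\to\Sigma_J$. For general transitive $J$, we choose a tower $J=J_0\to J_1\to\dots\to J_k=\ast$ of $P$-maps with fibres of size $p$, and we compose the resulting maps $N^{J_i}X\to N^{J_{i+1}}X$. For arbitrary $J$, we multiply over the orbits using $\mm$. The axioms force these definitions, and the resulting maps lift $u$.

The choice of tower does not matter, by induction on $k$. Two towers with the same last quotient $J_{k-1}$ give the same map by the inductive hypothesis for the fibres. If the last quotients $J_{k-1}$ and $J'_{k-1}$ differ, then $J$ maps onto $J_{k-1}\times J'_{k-1}$, on which $P$ acts through the regular action of $C_p\times C_p$. We may take both towers to pass through this quotient, and then Proposition \ref{prop:adem} applies.

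Compatibility with surjective homomorphisms is clear. Let $P'\le P$ have index $p$, and let $J$ be a transitive $P$-set. If $P'$ is transitive on $J$, a tower for $P$ is one for $P'$. Otherwise we choose a tower with $J_{k-1}=P/P'$ and use that $\xi$ restricts to $\mm_p$. This proves axiom \emph{i)}.

For axiom \emph{iii)} we may assume that $J$ is transitive. The $p$-th power preserves the unit, since this is a statement about $\upi$, and it preserves products by Proposition \ref{prop:cartan}. Using a tower, the same follows for $\nu_{P,J}$. This reduces us to transitive $I$, where we concatenate towers.

Finally, let $K$ be normal in $P$ and transitive on $J$. By (N3), $\Phi^K\nu_{P,J}$ is the inflation of $(\Phi^{C_p}\xi)^k$, which is constant.
\end{proof}

To pass to all finite groups we use the idempotent splitting of $p$-local $G$-spectra, see \cite{Dr}, \cite{Ar} and \cite[Chapter V]{LMS}. We write $O^p(H)$ for the smallest normal subgroup of $H$ whose index is a power of $p$.

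\begin{prop}\label{prop:splitting}
For $p$-local $G$-spectra, geometric fixed points induce an isomorphism
\[[Z,W]^G\cong\prod_{(L)}\{\Phi^LZ,\Phi^LW\}^{W_GL},\]
where the product runs over the conjugacy classes of subgroups with $O^p(L)=L$. In other words, a $G$-map is the same as a family of classes in $[\Phi^LZ,\Phi^LW]^{H/L}$, for $H\le G$ and $L=O^p(H)$, that is compatible with conjugation and with restriction to subgroups having the same $L$. Morphisms of Mackey functors are detected in the same way.
\end{prop}
\begin{proof}
We recall the argument. Let $e_L$ be the idempotent whose mark is $1$ at $H$ exactly when $O^p(H)$ is conjugate to $L$. Comparing geometric fixed points shows that $e_LW$ is induced from the corresponding summand $W'$ for the normalizer of $L$. The spectrum $W'$ is trivial at all subgroups that do not contain $L$. So maps into $W'$ are computed by applying $\Phi^L$, and $\Phi^L$ turns the idempotent into $e$. Moreover $\Phi^LW'=(W')^L$, which is an Eilenberg--Mac Lane spectrum if $W$ is one.
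\end{proof}

\begin{construction}\label{con:mu}
Let $K$ be normal in $H$ with $H/K$ a $p$-group. If $K$ is transitive on the $H$-set $O$, we let $\psi(H,K,O)\in[X,X]^{H/K}$ be the constant map that induces $\Phi^Ku_{H,O}$. For any finite $H$-set $I$, we put
\[\nu(H,K,I)=\nu_{H/K,I/K}\circ\bigwedge_{O\in I/K}\psi(H_O,K,O).\]
These classes are natural for homomorphisms $f\colon H'\to H$ with $f(K')=K$. By Proposition \ref{prop:splitting}, there are unique classes $\mu_{G,I}\in[N^IX,X]^G$ such that
\[\Phi^L\res^G_H\mu_{G,I}=\nu(H,L,I)\qquad\text{for all } H\le G\text{ and }L=O^p(H).\]
\end{construction}

\begin{prop}\label{prop:oddprime}
The classes $\mu_{G,I}$ form the unique split norm system on $X$ that lifts $u$. Maps induced by morphisms of global power functors commute with these norm systems.
\end{prop}
\begin{proof}
Axiom \emph{i)} holds because $f(O^p(H'))=O^p(f(H'))$, and axiom \emph{ii)} is clear. The classes lift $u$, by \eqref{eq:factor} for $u$ and the last sentence of Proposition \ref{prop:splitting}.

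Next we show that
\begin{equation}\label{eq:allK}
\Phi^K\mu_{H,I}=\nu(H,K,I)\quad\text{whenever $H/K$ is a $p$-group.}
\end{equation}
Let $L=O^p(H)\le K$. We apply $\Phi^{K/L}$ to $\nu(H,L,I)$ and use (N3) together with \eqref{eq:factor} for the family $\nu_{P,J}$. The result is $\nu_{H/K,I/K}\circ\bigwedge_{O\in I/K}\theta_O$, where
\[\theta_O=\Phi^{K/L}\nu_{H_O/L,O/L}\circ\Phi^{K_o/L}\psi(H_o,L,o)\]
for an $L$-orbit $o\subseteq O$. Both factors are constant. The same computation for $u$ shows that $\theta_O$ induces $\Phi^Ku_{H_O,O}$. So $\theta_O=\psi(H_O,K,O)$, which proves \eqref{eq:allK}. In particular, the relevant geometric norms are constant.

Each $\psi=\psi(H,K,O)$ satisfies the hypotheses of Proposition \ref{prop:constant}, by \eqref{eq:commute} for $u$. It also preserves the unit. The maps $\nu_{P,S}$ are built from the unit, $\mm$ and $\xi$, so
\begin{equation}\label{eq:psinu}
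\psi\circ\nu_{H/K,S}=\nu_{H/K,S}\circ N^S\psi
\end{equation}
for every finite $H/K$-set $S$.

We now verify axiom \emph{iii)} for a map $I\to J$. It suffices to do so after restricting to a subgroup $H$ and applying $\Phi^L$ with $L=O^p(H)$. For $j\in J$, the quotient $H_j/L_j$ is a $p$-group, so \eqref{eq:allK} applies to it. Let $\psi_{[j]}$ denote the constant map attached to the orbit $Lj$, and $\psi_o$ the one attached to an $L_j$-orbit $o\subseteq I_j$. Omitting the groups from the notation, we find
\begin{align*}
\Phi^L\Big(\mu_J\circ\bigwedge_{j\in J}\mu_{I_j}\Big)
&=\nu_{J/L}\circ\bigwedge_{[j]\in J/L}\Big(\psi_{[j]}\circ\nu_{I_j/L_j}\circ\bigwedge_{o\in I_j/L_j}\psi_o\Big)\\
&=\nu_{I/L}\circ\bigwedge_{[j],\,o}\big(\psi_{[j]}\circ\psi_o\big).
\end{align*}
The second equality uses \eqref{eq:psinu} and axiom \emph{iii)} for the map $I/L\to J/L$, whose fibres are the sets $I_j/L_j$. The pair $([j],o)$ corresponds to the $L$-orbit $O=Lo$ of $I$. The composite $\psi_{[j]}\circ\psi_o$ is constant, and it induces $\Phi^Lu_{H_O,O}$ by axiom \emph{iii)} for $u$ and the map $O\to Lj$. So it equals $\psi(H_O,L,O)$, and the displayed class is $\nu(H,L,I)=\Phi^L\mu_{H,I}$.

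Any norm system lifting $u$ has product $\mm$ and $p$-th power $\xi$, by Propositions \ref{prop:product} and \ref{prop:power}. Hence it agrees with $\nu$ on $p$-groups. If it is split, then its geometric norms are the $\psi(H,K,O)$, and it equals $\mu$ by \eqref{eq:factor} and Proposition \ref{prop:splitting}. By the same two uniqueness statements, a map induced by a morphism of global power functors commutes with $\mm$ and $\xi$. It commutes with the constant maps $\psi(H,K,O)$ because it does so on $\upi$. Hence it commutes with $\mu$.
\end{proof}

\begin{thm}\label{thm:main}
Let $B$ be a commutative ring with $B[2]=0$.
\begin{enumerate}[i)]
\item A global power functor structure on $\bA\otimes B$ is induced by a $G_\infty$-ring structure on $\bS B$ if and only if $B[3]^3\subseteq3B$. In this case, it is induced by exactly one split $G_\infty$-structure.
\item The functor $\upi$ is an equivalence from the category of split $G_\infty$-Moore spectra for rings with $B[2]=0$ to the category of left-induced global power functors with $B[2]=0$ and $B[3]^3\subseteq3B$.
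\item If $B$ is torsion-free, then every $G_\infty$-structure on $\bS B$ is split. So $\upi$ restricts to an equivalence between all $G_\infty$-Moore spectra for torsion-free rings and all torsion-free left-induced global power functors.
\end{enumerate}
\end{thm}
\begin{proof}
A $G_\infty$-structure includes a homotopy associative product. So the condition in \emph{i)} is necessary by Proposition \ref{prop:product}. If it holds, then $\mm$ is associative at every odd prime. Proposition \ref{prop:oddprime} then provides a unique split lift of $u$ at each odd prime, and Proposition \ref{prop:torsionfree} provides a unique lift at $2$. By Lemma \ref{lem:local} and Proposition \ref{prop:normsystems}, this proves \emph{i)}.

By Propositions \ref{prop:torsionfree} and \ref{prop:product} and Lemma \ref{lem:local}, every homomorphism $B\to B'$ is induced by a unique map $\bS B\to\bS B'$. Suppose that it comes from a morphism of global power functors. Then the map commutes with the split norm systems at odd primes by Proposition \ref{prop:oddprime}, and at $2$ by Proposition \ref{prop:torsionfree}. By Lemma \ref{lem:local} it is a $G_\infty$-morphism. This proves \emph{ii)}.

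If $B$ is torsion-free, then by Proposition \ref{prop:torsionfree} an equivariant self-map of $(\bS B)_{(p)}$ is determined by its effect on $\upi$. So every such map is constant, which gives \emph{iii)}.
\end{proof}

\subsection{Comparison with \texorpdfstring{$\lambda$}{lambda}-rings}

We use a theorem of Joyal \cite{Jo}, in the form given by Rezk, see \cite[Section 1]{Hu}. It says that a $\lambda$-ring structure on $B$ is the same as a $\delta$-structure $\delta_p$ for each prime $p$, such that $\psi^p\delta_q=\delta_q\psi^p$ for all $p\ne q$. Here $\psi^p(b)=b^p+p\delta_p(b)$.

\begin{prop}\label{prop:lambda}
For any commutative ring $B$, the global Green functor $\bA\otimes B$ admits global power operations if and only if $B$ admits a $\lambda$-ring structure.
\end{prop}
\begin{proof}
Given power operations, define $\psi^p$ and $\delta_p$ by
\[\res^{\Sigma_p}_{C_p}P^p(b)=\psi^p(b)\cdot1-\delta_p(b)\cdot[C_p].\]
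Restricting to the trivial group gives $\psi^p(b)=b^p+p\delta_p(b)$. The unit, sum and product formulas for $P^p$ are the axioms of a $\delta$-structure. The map $\psi^p$ is the geometric norm $\Phi^{C_p}u_{C_p,C_p}$. So it commutes with the norm for $C_q$ by \eqref{eq:commute}, and comparing coefficients of $[C_q]$ gives $\psi^p\delta_q=\delta_q\psi^p$.

For the converse, we start with the ultra-commutative monoid algebra $\bS[\mathbb N^n]$. It makes $\bA\otimes\bZ[x_1,\dots,x_n]$ a global power functor with $P^m(x_i)=x_i^m$. The mark of $P^m(b)$ at a subgroup $H\le\Sigma_m$ is
\begin{equation}\label{eq:marks}
\prod_{O\in\{1,\dots,m\}/H}\psi^{|O|}(b),
\end{equation}
where $\psi^k(x_i)=x_i^k$. Indeed, it suffices to check this for transitive $H$, and then both expressions are ring homomorphisms that agree on the $x_i$.

These power operations commute with permuting the variables and with setting a variable equal to zero, and $P^m$ multiplies the degree by $m$. Since Burnside rings are free abelian, the operations pass to symmetric polynomials and then to symmetric functions, in any number of sets of variables. So for every free $\lambda$-ring $F$ we obtain a global power functor $\bA\otimes F$ that satisfies \eqref{eq:marks} for the Adams operations.

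As $F$ is torsion-free, the marks detect the elements of $\bA(\Sigma_m)\otimes F$. So a morphism of free $\lambda$-rings commutes with $P^m$ on $F$. By the sum and product formulas, it does so on $\bA(G)\otimes F$ for every compact Lie group $G$. Every $\lambda$-ring $B$ is a reflexive coequalizer of free ones. Global power functors are defined by finitary operations and equations, so their reflexive coequalizers are formed groupwise. Hence $\bA\otimes B$ is a global power functor.
\end{proof}

\begin{thm}\label{thm:lambda}
For a commutative ring $B$ with $B[2]=0$, the following are equivalent.
\begin{enumerate}[i)]
\item $\bS B$ has a $G_\infty$-ring structure inducing the ring structure of $B$.
\item $B$ admits a $\lambda$-ring structure, and $\bS B$ has a homotopy associative product inducing that of $B$.
\item $B$ admits a $\lambda$-ring structure, and $B[3]^3\subseteq3B$.
\end{enumerate}
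\end{thm}
\begin{proof}
Proposition \ref{prop:lambda} shows that \emph{i)} implies \emph{ii)}, and Proposition \ref{prop:product} shows that \emph{ii)} implies \emph{iii)}. Finally, \emph{iii)} implies \emph{i)} by Proposition \ref{prop:lambda} and Theorem \ref{thm:main}.
\end{proof}

For example, the Moore spectrum of the $K$-theory ring of any finite complex is a $G_\infty$-ring spectrum, as long as this ring has no $6$-torsion. For torsion-free $B$, Wilkerson's theorem \cite{Wi} turns the criterion into the existence of pairwise commuting Frobenius lifts.

\subsection{The limits of the theorem}

\begin{example}\label{ex:nonrealizable}
Let $B=\bZ[x_1,\dots,x_n]/(px_i,x_i^2)$. We make the polynomial ring a $\lambda$-ring with $\lambda^k(x_i)=0$ for $k\ge2$. Then $\lambda^k(px_i)=\binom pkx_i^k$, and $\lambda^k(x_i^2)=0$ for $k\ge2$. So $B$ is a quotient $\lambda$-ring, and $\bA\otimes B$ is a global power functor by Proposition \ref{prop:lambda}.

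For $p\ge5$ it is realized by a $G_\infty$-Moore spectrum for every $n$. For $p=3$ it is realized if and only if $n\le2$, since $x_1x_2x_3\notin3B$. For $p=2$ and $n\ge2$, the spectrum $\bS B$ has no product inducing that of $B$. Such a product, restricted to the summands of $x_1$ and $x_2$ and projected to that of $x_1x_2$, would be a map $\bS/2\wedge\bS/2\to\bS/2$ that is non-zero on $\pi_0$. This is impossible, because $Sq^2$ is non-zero on the bottom class of $\bS/2\wedge\bS/2$.
\end{example}

\begin{example}\label{ex:exotic}
Let $p$ be odd and $M=\bS/p$. We construct two non-isomorphic $G_\infty$-structures on $X=\bS\vee M$ that induce the same global power functor.

Let $m=2^p$, and let $L=\bF_m\rtimes\bF_m^\times\le\Sigma_m$ be the affine group. It is doubly transitive, its order is prime to $p$, and its Weyl group is the Galois group $C_p$. The $C_p$-maps $M\to M$ that vanish on $\upi$ form the group $\pi_1^{C_p}(M)/p\cong\bZ/p$. Choose an element $t$ of this group. By Proposition \ref{prop:splitting}, there is a class $\theta\in[N^mM,M]^{\Sigma_m}$ whose component at $L$ is $t$ and whose other components are zero. For a non-empty $G$-set $S$, let $\kappa_{G,S}\colon N^SM\to M$ be the identity if $|S|=1$, the restriction of $\theta$ if $|S|=m$, and zero otherwise.

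We claim that $\kappa$ satisfies axiom \emph{iii)} for surjections $S\to S'$. This is clear for bijections and for $|S'|=1$. In the remaining cases $\kappa_{G,S}=0$, since $L$ preserves no non-trivial partition. So we have to show that the composite $\kappa_{G,S'}\circ\bigwedge_j\kappa_{G_j,S_j}$ is zero. Restrict it to $H\le G$ and apply $\Phi^{O^p(H)}$. By construction of $\theta$, the result is either zero or a composite of two equivariant self-maps of $M$ that vanish on $\upi$. Each such self-map has the form $z\circ\partial$, with $\partial\colon M\to S^1$ the pinch map and $z\colon S^1\to M$. The class $\partial\circ z$ is a torsion element of a Burnside ring, hence zero. So the composite vanishes.

We now define $\mu_{G,I}$ on $N^IX=\bigvee_{S\subseteq I}N^SM$ by the identity of $\bS$ for $S=\emptyset$ and by $\kappa$ on the other summands. On the summand of $S$, axiom \emph{iii)} for $I\to J$ is the claim above for the surjection from $S$ to its image. So $\mu$ is a norm system. Its effect on $\upi$ does not depend on $t$. For $t=0$ it is split. For $t\ne0$ it is not, because the geometric norm $\id\vee\,t$ is not constant.
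\end{example}

\appendix
\section{Maps out of filtered colimits}

Here we show that the maps used in this paper can be constructed and compared on finite subcomplexes. The argument is the usual one that excludes phantom maps into algebraically compact objects. It rests on Jensen's theorem \cite[Section 7]{Je} that the higher derived limits of a directed inverse system of finite abelian groups vanish. By (N1) and (N2), the lemma applies to the systems $N^IX_\alpha$ and $N^I(X_\alpha\wedge X_\alpha)$. It passes to the natural summands $\{-,-\}^G$.

\begin{lemma}\label{lem:limit}
Let $Z$ be the homotopy colimit of a directed system of finite $G$-CW spectra $Z_\alpha$, all of whose cells have dimension between $0$ and a fixed $d$. Let $Y=\bS C$ be a Moore spectrum, and let $W=Y$ or $W=\Sigma^jT\wedge Y$. Then the map $[Z,W]^G\to\lim_\alpha[Z_\alpha,W]^G$ is bijective.
\end{lemma}
\begin{proof}
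The groups $A^t_\alpha=[\Sigma^tZ_\alpha,T]^G$ are finite, and they are killed by an integer that depends only on $t$, $d$ and $G$. There are natural exact sequences
\[0\to A_\alpha^t\otimes C\to[\Sigma^tZ_\alpha,T\wedge Y]^G\to\Tor(A_\alpha^{t-1},C)\to0.\]
For a finite group $A$ killed by $n$, we have $A\otimes C=A\otimes C/n$ and $\Tor(A,C)=\Hom(A^*,C[n])$, where $A^*$ is the Pontryagin dual. The groups $C/n$ and $C[n]$ are bounded, so they are direct sums of cyclic groups of order dividing $n$. Such a sum is a bounded pure subgroup of the corresponding product, hence a retract of it. So both outer inverse systems are retracts of products of systems of finite groups, and their higher derived limits vanish. The same follows for the middle system. The Bousfield--Kan spectral sequence for maps out of $Z$ is therefore concentrated on the line $\lim^0$. This proves the claim for $W=\Sigma^jT\wedge Y$.

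For $W=Y$, we compare the sequences \eqref{eq:lifting} for $Z$ and for the $Z_\alpha$. A compatible family of maps $Z_\alpha\to Y$ defines a morphism $\upi Z\to\upi Y$. Its obstruction class vanishes on every $Z_\alpha$, hence on $Z$, so the morphism has a lift. The given family differs from the restrictions of this lift by a compatible family in the groups $[Z_\alpha,T\wedge Y]^G$, and this family comes from $Z$. Finally, a map that vanishes on every $Z_\alpha$ lies in $[Z,T\wedge Y]^G$ and has trivial image in each $[Z_\alpha,T\wedge Y]^G$. So it is zero.
\end{proof}

\end{document}
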